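\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor=blue, citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\newcommand{\fkso}{{\sf F}$k${\sf SO}\xspace}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Fault-tolerant $k$-Supplier with Outliers via the Perceptron Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Fault-tolerant $k$-Supplier with Outliers (\fkso) problem, each client $v$ asks for $\ell_v$ open facilities nearby. We must open $k$ facilities and meet the requests of $m$ clients within as small a distance as possible. Chakrabarty, Cote, and Sarkar [2024] gave a $\min\set{4t-1,2^t+1}$-approximation, where $t$ counts the different values among the $\ell_v$'s. Their proof runs the ellipsoid algorithm on an exponential-size linear program, and uses a different clustering procedure for each of the two bounds.

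We give a short, self-contained proof of their theorem, with no linear programming and a single clustering procedure. The ratio we obtain is $\max\set{3,4t-3}$, which equals theirs for $t\le 3$ and is smaller for every $t\ge4$.

The algorithm keeps an integer score for each client, and clusters the clients greedily by score. If the clustering does not lead to a solution, each client takes one point from its cluster's representative, and the algorithm tries again. This is a perceptron update, and the Cauchy--Schwarz inequality bounds the number of attempts.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task in clustering is to place a few facilities so that no client is far from them. In the $k$-Supplier problem, the clients $C$ and the candidate facilities $F$ lie in a metric space, and we open $k$ facilities to minimize the largest distance from a client to an open facility. Hochbaum and Shmoys~\cite{HS86} gave a $3$-approximation, and this factor is optimal unless $\mathsf{P}=\mathsf{NP}$.

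Two extensions make the model more robust. With \emph{fault-tolerance}, a client $v$ guards against closures by asking for $\ell_v$ nearby facilities. With \emph{outliers}~\cite{CKMN01}, only $m$ of the $n$ clients have to be served, so that a few remote clients cannot dictate the objective. Each extension alone still admits a $3$-approximation~\cite{CCS24,CKMN01}.

Having both gives the \emph{Fault-tolerant $k$-Supplier with Outliers} (\fkso) problem. Inamdar and Varadarajan~\cite{IV20} obtained a constant factor when all the $\ell_v$'s agree. For instances with $t$ different fault-tolerances, Chakrabarty, Cote, and Sarkar~\cite{CCS24} proved that there is a $\min\set{4t-1,2^t+1}$-approximation; we know of no later improvement or simplification. Their proof follows the \emph{round-or-cut} schema. It sets up a linear program with a variable for every set of at most $k$ facilities, derives valid inequalities for its projection, and passes violated ones to the ellipsoid algorithm. Each point that the ellipsoid algorithm proposes is used to partition the clients. One partitioning procedure leads to the factor $4t-1$. A second, which grows a forest with radii that double with height, leads to $2^t+1$.

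\paragraph*{Our Contributions}

We give a simpler proof of this theorem, with the slightly better factor $\max\set{3,4t-3}$ (Theorem~\ref{thm:main}). There are two simplifications.

First, we remove the linear program, its valid inequalities, and the ellipsoid algorithm. The only job of the fractional solution in~\cite{CCS24} is to rank the clients. We rank them by integer scores instead, and correct the scores with a one-line rule whenever the ranking fails. The analysis of this rule takes a few lines and cites nothing (Section~\ref{sec:update}).

Second, one partitioning procedure gives both bounds (Section~\ref{sec:obtain}). We run the Hochbaum--Shmoys filtering separately on each fault-tolerance class. For a guess $r$ of the optimum, the filtering radius is $2tr$ for the highest class and $2(t-1)r$ for all the others. This small asymmetry yields the factors $5$ and $9$ at $t=2$ and $t=3$, which are the cases that needed the forest.

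The step between these two, which divides the $k$ facilities among the parts of a partition, is taken from~\cite{CCS24}. We prove it in full in Section~\ref{sec:good}.

\subsection{Related Work}\label{sec:related}

Our closest predecessor is~\cite{CCS24}. From it we take the notion of a good partition, the budgeting problem, and the idea of merging nearby representatives into connected components and bounding their paths by counting fault-tolerances. Filtering goes back to~\cite{HS86}. Filtering in decreasing order of fractional coverage is due to Chakrabarty, Goyal, and Krishnaswamy~\cite{CGK20} and to Harris, Pensyl, Srinivasan, and Trinh~\cite{HPST19}. Bajpai, Chakrabarty, Chekuri, and Negahbani~\cite{BCCN21} filter one class of clients at a time, for Priority $k$-Center with outliers. Chakrabarty and Negahbani~\cite{CN19} brought round-or-cut to center problems with outliers. The coefficients of their cuts are proportional to cluster sizes, and our update moves the scores along a shifted form of that vector.

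The update is an instance of Rosenblatt's perceptron rule~\cite{Ros58}, and its analysis is the classical argument of Block~\cite{Blo62} and Novikoff~\cite{Nov62}. Simple iterative methods are known substitutes for the ellipsoid algorithm when one has a separation oracle and enough margin; see, for example, Dadush, Hojny, Huiberts, and Weltge~\cite{DHHW20}. What we observe is that here the margin comes for free, because a failed attempt misses its target by at least one whole client. Anegg, Vargas Koch, and Zenklusen~\cite{AVZ22} avoid the ellipsoid algorithm in a different way for Robust Matroid Center, where their greedy algorithm attains a factor of $5$, against $3$ for the LP-based methods.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
For a client $v$ and $\delta\ge0$, let $B(v,\delta):=\set{f\in F: d(v,f)\le\delta}$. A set $S\subseteq F$ \emph{serves $v$ within $\delta$} if $\abs{S\cap B(v,\delta)}\ge\ell_v$.
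\end{definition}

\begin{definition}[Fault-tolerant $k$-Supplier with Outliers]
An \fkso instance consists of a finite metric space $(C\cup F,d)$ with $n=\abs{C}$ clients, integers $k\ge 1$ and $m\in[n]$, and a \emph{fault-tolerance} $\ell_v\in[k]$ for each $v\in C$. A solution is a pair $S\subseteq F$, $T\subseteq C$ with $\abs S\le k$ and $\abs T\ge m$. Its cost is the least $\delta$ such that $S$ serves every client of $T$ within $\delta$. The minimum cost is denoted by $\opt$.
\end{definition}

We assume $k\le\abs F$, since otherwise it is optimal to open all of $F$. We write $t$ for the number of different fault-tolerances in the input, and $L$ for the largest one.

The value $\opt$ is one of the at most $n\abs F$ client--facility distances, so we can try each of them as a guess $r$ and keep the cheapest solution found. For an $\alpha$-approximation, it therefore suffices to have a polynomial-time procedure that either returns a solution of cost at most $\alpha r$ or gives up, and that never gives up when $r\ge\opt$.

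Fix a guess $r$. We delete every client $v$ with $\abs{B(v,r)}<\ell_v$, and give up if fewer than $m$ clients are left. From now on $C$ denotes the remaining clients, while $n$, $t$, and $L$ keep their values. Thus
\begin{equation}\label{eq:supply}
\abs{B(v,r)}\ge\ell_v\qquad\text{for all } v\in C.
\end{equation}
When $r\ge\opt$, we fix for the analysis an optimal solution $(S^*,T^*)$ with $\abs{T^*}=m$. The set $S^*$ serves every client of $T^*$ within $r$, so none of these clients has been deleted.

\section{Fault-tolerant \texorpdfstring{$k$}{k}-Supplier with Outliers}\label{sec:main}

This section proves the following.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $\max\set{3,4t-3}$-approximation for \fkso. In particular, there is a $\min\set{4t-1,2^t+1}$-approximation.
\end{theorem}

The second statement follows from the first. Both factors equal $3$ at $t=1$. For $t\ge2$ our factor is $4t-3<4t-1$, and $4t-3\le 2^t+1$ because $t-1\le2^{t-2}$. Throughout, we set
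\[
\rho:=\max\set{2t,\,4t-4},\qquad\text{so that}\qquad \rho+1=\max\set{3,\,4t-3}.
\]

\subsection{Scores and the Round-or-Update Schema}\label{sec:update}

The algorithm maintains a \emph{score} $w_v\in\ZZ$ for each client $v$. An \emph{attempt} assigns to each client $v$ a \emph{representative} $\pi(v)$ whose score is at least as high, and then opens facilities. It serves at least as many clients as there are clients represented by members of $T^*$. We state this now, and prove it in Sections~\ref{sec:good} and~\ref{sec:obtain}.

\begin{lemma}\label{lem:attempt}
Given $w\in\ZZ^C$, we can compute in polynomial time a map $\pi:C\to C$, a set $S\subseteq F$ with $\abs S\le k$, and a set $T\subseteq C$, such that
\begin{enumerate}
\item[(a)] $w_{\pi(v)}\ge w_v$ for all $v\in C$;
\item[(b)] $S$ serves every client of $T$ within $(\rho+1)r$; and
\item[(c)] if $r\ge\opt$, then $\abs T\ge\abs{\pi^{-1}(T^*)}$.
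\end{enumerate}
\end{lemma}

If $\abs T<m$, every client takes one point from its representative, and we make another attempt (Algorithm~\ref{alg:main}). The clients of $T^*$ then receive $m$ points and, by~(c), pay fewer than $m$. So their total score rises steadily. But by~(a), points never move from a lower score to a higher one, so the scores can spread out only slowly. These two facts are incompatible in the long run.

\begin{algorithm}[ht]
\caption{Round-or-update, for a guess $r$}\label{alg:main}
\begin{algorithmic}[1]
\State $w_v\gets0$ for all $v\in C$
\For{$mn^2$ iterations}
  \State compute $\pi,S,T$ from $w$ by Lemma~\ref{lem:attempt}
  \State \textbf{if} $\abs T\ge m$ \textbf{then return} $(S,T)$ \Comment{round}
  \State $w_j\gets w_j+1-\abs{\pi^{-1}(j)}$ for all $j\in C$ \Comment{update}
\EndFor
\State give up
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
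The scores are integers of absolute value at most $mn^3$, so Algorithm~\ref{alg:main} runs in polynomial time. By~(b), any solution it returns has cost at most $(\rho+1)r$. It remains to show that it does not give up when $r\ge\opt$.

Consider one update $w\gets w+g$, where $g_j=1-\abs{\pi^{-1}(j)}$. Since $\abs T\le m-1$, part~(c) gives
\[
\sum_{j\in T^*}g_j=m-\abs{\pi^{-1}(T^*)}\ge1 .
\]
Next, by~(a) and because the sets $\pi^{-1}(j)$ partition $C$,
\[
\langle w,g\rangle=\sum_{v\in C}\bigl(w_v-w_{\pi(v)}\bigr)\le0
\qquad\text{and}\qquad
\norm g^2=\sum_{j\in C}\abs{\pi^{-1}(j)}^2-\abs C<n^2 ,
\]
where $\norm{\cdot}$ is the Euclidean norm. Hence $\norm{w+g}^2<\norm w^2+n^2$. After $s\ge1$ updates we therefore have $\sum_{j\in T^*}w_j\ge s$ and $\norm w^2<sn^2$. By Cauchy--Schwarz,
\[
s^2\le\Bigl(\sum_{j\in T^*}w_j\Bigr)^2\le m\norm w^2<smn^2 .
\]
So $s<mn^2$, whereas giving up requires $mn^2$ updates.
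\end{proof}

\subsection{Good Partitions and Implementing an Attempt}\label{sec:good}

An attempt splits the clients into parts of small radius, such that representatives from different parts cannot share a facility within distance $r$. The following definition is adapted from~\cite{CCS24}.

\begin{definition}[Good partition]\label{def:good}
Let $w\in\ZZ^C$. A \emph{good partition} is a partition $\calP$ of $C$, together with a map $\pi:C\to C$ and a \emph{head} $h_P\in P$ for each $P\in\calP$, with the following properties. We write $R:=\pi(C)$ for the set of representatives.
\begin{enumerate}
\item\label{p:rep} For all $v\in C$, the client $\pi(v)$ is in the same part as $v$, and $\ell_{\pi(v)}=\ell_v$ and $w_{\pi(v)}\ge w_v$.
\item\label{p:sep} Members of $R$ from different parts are more than $2r$ apart.
\item\label{p:rad} For all $P\in\calP$ and $v\in P$, we have $\ell_v\le\ell_{h_P}$ and $d(v,h_P)\le\rho r$.
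\end{enumerate}
\end{definition}

Lemma~\ref{lem:partition} below finds a good partition in polynomial time. Given one, we only need to decide how many facilities to open next to each head, which is a knapsack problem.

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
Compute a good partition. Its map $\pi$ satisfies~(a) by Property~\ref{p:rep}. A \emph{budgeting} is a choice of integers $0\le k_P\le\ell_{h_P}$ with $\sum_{P\in\calP}k_P\le k$. It \emph{covers} the clients $v\in P$ with $\ell_v\le k_P$, for each $P\in\calP$.

We find a budgeting that covers the most clients by dynamic programming. List the parts as $P_1,P_2,\dots$, and for $0\le b\le k$ let $M[i,b]$ be the largest number of clients of $P_1\cup\dots\cup P_i$ that can be covered with a total budget of at most $b$. Then $M[0,b]=0$, and conditioning on the budget $a$ of $P_i$ gives
\[
M[i,b]=\max_{0\le a\le\min\{b,\,\ell_{h_{P_i}}\}}\Bigl(M[i-1,b-a]+\abs{\set{v\in P_i:\ell_v\le a}}\Bigr).
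\]
Let $(k_P)$ be an optimal budgeting, and let $T$ be the set of clients it covers. Form $S$ by opening $k_P$ facilities of $B(h_P,r)$ for each $P$, which is possible by~\eqref{eq:supply}. Then $\abs S\le k$. A client $v\in T\cap P$ is within $\rho r$ of $h_P$, so it has $k_P\ge\ell_v$ open facilities within $(\rho+1)r$. This proves~(b).

For~(c), we exhibit a budgeting that covers all of $\pi^{-1}(T^*)$. For each part $P$ that meets $R\cap T^*$, pick $j_P\in P\cap R\cap T^*$ with the largest fault-tolerance, and set $k'_P:=\ell_{j_P}$. For the other parts, set $k'_P:=0$. By Property~\ref{p:rad}, $k'_P\le\ell_{h_P}$. By Property~\ref{p:sep}, the balls $B(j_P,r)$ are disjoint. Each contains at least $k'_P$ facilities of $S^*$, so $\sum_Pk'_P\le\abs{S^*}\le k$. Thus $(k'_P)$ is a budgeting. If $v\in P$ and $\pi(v)\in T^*$, then Property~\ref{p:rep} gives $\pi(v)\in P\cap R\cap T^*$ and $\ell_v=\ell_{\pi(v)}\le k'_P$. So $v$ is covered.
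\end{proof}

\subsection{Obtaining a Good Partition}\label{sec:obtain}

Give each client $j$ the filtering radius
\[
\delta_j:=\begin{cases}2tr&\text{if }\ell_j=L,\\ 2(t-1)r&\text{otherwise.}\end{cases}
\]
Algorithm~\ref{alg:partition} filters each fault-tolerance class in order of score, and then groups nearby representatives. Ties are broken arbitrarily.

\begin{algorithm}[ht]
\caption{Partitioning the clients, given scores $w$}\label{alg:partition}
\begin{algorithmic}[1]
\While{some client is unassigned}
  \State let $j$ be an unassigned client of highest score
  \State $\pi(v)\gets j$ for all unassigned $v$ with $\ell_v=\ell_j$ and $d(v,j)\le\delta_j$ \Comment{includes $v=j$}
\EndWhile
\State $G\gets$ the graph on $R=\pi(C)$ that joins representatives at distance at most $2r$
\For{each connected component $K$ of $G$}
  \State create the part $\pi^{-1}(K)$, whose head is a member of $K$ of highest fault-tolerance
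\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:partition}
Algorithm~\ref{alg:partition} computes a good partition in polynomial time.
\end{lemma}

\begin{proof}
Each pass through the while loop assigns at least one client, so the running time is polynomial. Since $\pi(j)=j$ for $j\in R$, the representatives in the part $\pi^{-1}(K)$ are exactly the members of $K$. Properties~\ref{p:rep} and~\ref{p:sep} are then immediate from the construction. For Property~\ref{p:rad}, we use the separation that filtering provides:
\begin{equation}\label{eq:sep}
\text{distinct } j,j'\in R \text{ with } \ell_j=\ell_{j'} \text{ satisfy } d(j,j')>\delta_j\ge2(t-1)r .
\end{equation}
Indeed, otherwise whichever was picked later would already have been assigned to the other. Fix a component $K$ with head $h$.

\begin{claim*}
Every $j\in K$ satisfies $d(j,h)\le2(t-1)r$.
\end{claim*}

If not, a shortest path in $G$ from $h$ to $j$ has at least $t$ edges. Let $h,u_1,\dots,u_t$ be its first $t+1$ vertices. The $t$ vertices $u_1,\dots,u_t$ are pairwise within $2(t-1)r$, so by~\eqref{eq:sep} their fault-tolerances are all different. As there are only $t$ fault-tolerances, some $u_i$ has $\ell_{u_i}=L$. Then $\ell_h=L$ too, by the choice of the head. But $d(h,u_i)\le2tr=\delta_h$, contradicting~\eqref{eq:sep}. This proves the claim.

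\medskip
Now let $v\in\pi^{-1}(K)$ and $j:=\pi(v)$, so that $\ell_v=\ell_j\le\ell_h$. If $\ell_j<L$, the claim gives
\[
d(v,h)\le d(v,j)+d(j,h)\le2(t-1)r+2(t-1)r\le\rho r .
\]
If $\ell_j=L$, then $\ell_h=L$, and the claim and~\eqref{eq:sep} force $j=h$. So $d(v,h)\le2tr\le\rho r$.
\end{proof}

\section{Conclusion}

We have shown that filtering, a knapsack computation, and the perceptron rule suffice for a $\max\set{3,4t-3}$-approximation for \fkso. The update step uses nothing about the problem beyond the three conclusions of Lemma~\ref{lem:attempt}, so it may be able to replace the ellipsoid algorithm in other round-or-cut algorithms for clustering. Its iteration bound does rely on the clients being counted, rather than carrying arbitrary weights.

The factor is still linear in $t$, and Chakrabarty, Cote, and Sarkar~\cite{CCS24} show that good partitions can be forced to have radius $\Omega(t)\cdot r$. Their question of whether \fkso has a constant-factor approximation is not settled here.

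\end{document}
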